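\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{inner}{Theorem}
\newenvironment{namedthm}[1]{\renewcommand\theinner{#1}\inner}{\endinner}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Heavy scalar fields on Myers--Perry(--de~Sitter)]{Mode stability for heavy scalar fields on odd-dimensional Myers--Perry(--de~Sitter) black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Klein--Gordon equation $\Box_g\psi-\mu^2\psi=0$ on subextremal Myers--Perry and Myers--Perry--de~Sitter black holes of any odd dimension $D\geq7$, with arbitrary rotation parameters. We prove that there is a number $N$, depending only on the black hole, such that no mode with $\Im\omega\geq0$ and azimuthal numbers $m$ exists if $|m|+\mu\geq N$. Thus mode stability holds in the full subextremal range for all sufficiently large masses. For every mass, including $\mu=0$, at most finitely many $m$ can be unstable.

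For vanishing cosmological constant we also determine, in every dimension $D\geq4$, exactly which subextremal Myers--Perry black holes carry a bound state, or scalar cloud, for some mass. The criterion is an explicit inequality. It excludes clouds in all odd dimensions, and produces them on an open set of parameters in each even dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The basic rotating black hole solutions of the Einstein equation
\begin{equation}
\mathrm{Ric}[g]=(D-1)\lambda g,\qquad \lambda\geq0,
\end{equation}
in spacetime dimension $D$ are those of Myers--Perry \cite{MP} for $\lambda=0$, and their de~Sitter versions \cite{GLPP} for $\lambda>0$. They have a mass parameter $M$ and one rotation parameter $a_i$ for each of $n=\lfloor\frac{D-1}{2}\rfloor$ orthogonal planes. For $D=2n+1$, the horizons lie at the positive roots of
\begin{equation}\label{eq:Deltaintro}
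\Delta(x)=(1-\lambda x)\prod_{i=1}^n(x+a_i^2)-2Mx,\qquad x=r^2.
\end{equation}
The black hole is \emph{subextremal} if the root $x_+$ at the event horizon is simple, see Definition~\ref{def:sub}. For $D\geq 6$ this allows some of the $a_i$ to be arbitrarily large.

Our subject is the Klein--Gordon equation
\begin{equation}\label{eq:KG}
\Box_g\psi-\mu^2\psi=0,\qquad \mu\geq0,
\end{equation}
and its \emph{modes}. These are the outgoing solutions proportional to $e^{-i\omega t}e^{im\cdot\varphi}$, with $\Im\omega\geq0$ and $m\in\mathbb Z^n$. Their absence is called mode stability.

On Kerr, a mass term destroys mode stability. It confines superradiant waves, and growing modes bifurcate from bound states with real frequency \cite{SR14}. We ask whether this happens in higher dimensions. We answer the question of bound states on Myers--Perry completely, and we prove that in odd dimensions sufficiently heavy fields have no modes of any kind.

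\subsection{Previous results}

For $\mu=0$, mode stability on Kerr is due to Whiting \cite{Whiting} and, on the real axis, to Shlapentokh-Rothman \cite{SR15}. It enters the proof of boundedness and decay by Dafermos--Rodnianski--Shlapentokh-Rothman \cite{DRSR}. For $\mu>0$, bound states were found by Hod \cite{Hod} on extremal Kerr and constructed in \cite{SR14} on every rotating subextremal Kerr black hole. Beyer \cite{Beyer} proved stability for a fixed $m$ when $\mu$ exceeds a multiple of $|m|$. On Kerr--de~Sitter, Mavrogiannis \cite{Mav} proved boundedness and Morawetz estimates conditional on real mode stability, and Hintz \cite{Hintz26} proved mode stability for $0\le\mu^2\leq3\sqrt2\,\lambda$.

For $D=5$ and $\lambda=\mu=0$, growing modes were excluded by Cveti\v c--Pope--Whiting--Zhang \cite{CPWZ}, and real modes by Giorgi--Grassi \cite{GG}, who also have partial results for $\lambda>0$. See \cite{LMTT} for local energy estimates at small rotation, and Peters \cite{Peters} for trapping and late-time asymptotics. The arguments of \cite{CPWZ,GG} use that the radial equation is of Heun type, which fails for general rotation parameters when $D\geq7$.

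In higher dimensions, Cardoso--Yoshida \cite{CY} argued from the effective potential of singly rotating black holes that the instability of massive fields is absent for $D>4$. The absence of linear clouds in five dimensions is discussed in \cite{BHR}. We know of no earlier mode stability theorem, for any mass, that covers general rotation parameters in a dimension $D\geq7$.

\subsection{The rough versions of the theorems}

The detailed versions are in Section~\ref{sec:main}.

\begin{namedthm}{1}[rough version]
Fix a subextremal Myers--Perry\textup(--de~Sitter\textup) black hole of odd dimension $D\geq7$. There is an $N$ such that \eqref{eq:KG} has no mode with $|m|+\mu\geq N$. In particular, mode stability holds for all $\mu\geq N$.
\end{namedthm}

\begin{namedthm}{2}[rough version]
A subextremal Myers--Perry black hole of dimension $D\geq4$, with horizon angular velocities $\Omega_i$, carries no bound state for any mass if and only if
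\begin{equation}\label{eq:P}
\Delta(x)\geq2M\Omega_i^2(x-x_+)^2\qquad\text{for all }x\geq x_+\text{ and all }i.\tag{P}
\end{equation}
Condition \eqref{eq:P} always holds when $D$ is odd.
\end{namedthm}

In even dimensions, the product in \eqref{eq:Deltaintro} is multiplied by $\sqrt x$.

\begin{remark}
The threshold for $\mu$ in Theorem 1 is the same for all $m$, unlike that of \cite{Beyer}. The parity of $D$ matters. In every even dimension there are black holes violating \eqref{eq:P}, and these have modes for arbitrarily large masses.
\end{remark}

\begin{remark}
We do not prove mode stability for light fields. For $\mu<N$, Theorem 1 leaves finitely many $m$ undecided. Our constant $N$ comes from a compactness argument and is not explicit. Theorem 2 has no restriction on the mass.
\end{remark}

\subsection{Discussion of the proof}

\subsubsection{The radial potential}
For real $\omega$, separation of variables leads to
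\[
4\Delta(\Delta R')'+FR=0,
\]
where $F$ is a polynomial of degree up to $2n$ containing $n-1$ separation constants. For $D=4$ one can count the critical points of the potential by direct computation \cite{DRSR,Mav}. For general $n$ we use instead that $F$ is affine in the black hole mass:
\[
F=F_0+2MG,
\]
where $F_0$ is also the potential of the angular equations. An oscillation argument, of the kind familiar from the theory of Lam\'e and Heine--Stieltjes functions, shows that $F_0$ and $G$ have only real roots and puts these roots in order. Rolle's theorem then shows that $F$ has at most three positive zeros, whatever $n$ is.

\subsubsection{Superradiant frequencies}
A real mode must be superradiant. As in \cite{DRSR}, and in \cite{Mav} for two horizons, such a frequency meets a potential barrier. By the count of zeros there is only one barrier. Let $L^2$ be the size of $F$. Exponentially weighted currents of the type used in these two papers show that a mode can exist only if the integral of $|F|$ over the barrier is $O(L)$. This integral is at least $cL^2$. Finally $L\gtrsim|m|+\mu$, so a heavy field has no bounded frequency regime at all.

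\subsubsection{The continuity argument}
To exclude $\Im\omega>0$ we switch off the rotation. Continuity in the black hole parameters is used for the evolution problem in \cite{DRSR,Mav} and for modes in \cite{Hintz26}. For $\lambda=0$, growing modes could also enter through the interval $[-\mu,\mu]$. Theorem 2 prevents this.

\subsection{Outline}
Sections~\ref{sec:space}--\ref{sec:sep} describe the spacetime, the modes and the separation of variables. Section~\ref{sec:main} states the theorems, together with the fixed frequency Theorem~\ref{thm:real}. Theorem 2 is proved in Section~\ref{sec:clouds}, and Theorem 1 in Section~\ref{sec:cont}. The proof of Theorem~\ref{thm:real} is deferred to Sections~\ref{sec:zeros} and~\ref{sec:ode}.

\section{The Myers--Perry(--de~Sitter) spacetime}\label{sec:space}

Unless stated otherwise, $D=2n+1$. A prime denotes $d/dx$, and $1/\lambda=\infty$ if $\lambda=0$.

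\subsection{The polynomial $\Delta$ and the subextremal parameters}
For $M>0$ and $a\in\mathbb R^n$, put
\[
\Pi=\prod_{i=1}^n(x+a_i^2),\quad \Delta_0=(1-\lambda x)\Pi,\quad\Delta=\Delta_0-2Mx,\quad w_i=\frac1{x+a_i^2},\quad\Xi_i=1+\lambda a_i^2.
\]

\begin{definition}\label{def:sub}
The parameters $(a,M,\lambda)$ are \emph{subextremal} if $\Delta$ has a root $x_+>0$ with $\Delta'(x_+)>0$.
\end{definition}

\begin{lemma}\label{lem:path}
Let $(a,M,\lambda)$ be subextremal. Then $x_+$ is unique. If $\lambda>0$, then $\Delta$ has exactly one root $x_c>x_+$, which is simple and less than $1/\lambda$. If $\lambda=0$, then $\Delta>0$ on $(x_+,\infty)$, and we put $x_c=\infty$.

For $\tau\in[0,1]$, the parameters
\begin{equation}\label{eq:path}
(\tau a,M_\tau,\lambda),\qquad 2M_\tau=x_+^{-1}(1-\lambda x_+)\prod_i(x_++\tau^2a_i^2),
\end{equation}
are subextremal, with the same $x_+$.
\end{lemma}

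\begin{proof}
The positive roots of $\Delta$ are the solutions of $h=2M$ in $(0,1/\lambda)$, where $h=\Delta_0/x$. The function
\begin{equation}\label{eq:h}
\frac{xh'}{h}=\sum_ixw_i-\frac1{1-\lambda x}
\end{equation}
is concave and is positive at $x_+$. It is nondecreasing if $\lambda=0$. If $\lambda>0$, it tends to $-\infty$ at $1/\lambda$, where $h$ vanishes. This gives the statements on the roots. Replacing $a$ by $\tau a$ does not decrease \eqref{eq:h}.
\end{proof}

\subsection{The metric}
Let $y\in\mathbb S^{D-2}\subset\mathbb R^{2n}$, write $y_{2i-1}+iy_{2i}=\nu_ie^{i\varphi_i}$, and put
\[
P=\sum_i\nu_i^2w_i,\qquad W=\sum_i\frac{\nu_i^2}{\Xi_i}.
\]
On $\mathbb R_t\times(x_+,x_c)\times\mathbb S^{D-2}$ the metric of \cite{MP,GLPP} is
\begin{equation}\label{eq:metric}
\begin{aligned}
g={}&-(1-\lambda x)W\,dt^2+\frac{2M}{\Pi P}\Big(W\,dt-\sum_i\frac{a_i\nu_i^2}{\Xi_i}d\varphi_i\Big)^2+\frac{\Pi P}{4\Delta}dx^2\\
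&+\sum_i\frac{x+a_i^2}{\Xi_i}(d\nu_i^2+\nu_i^2d\varphi_i^2)+\frac{\lambda}{(1-\lambda x)W}\Big(\sum_i\frac{x+a_i^2}{\Xi_i}\nu_i\,d\nu_i\Big)^2.
\end{aligned}
\end{equation}
We put $\Omega_i(x)=(1-\lambda x)a_iw_i$. The angular velocities of the event horizon are $\Omega_i=\Omega_i(x_+)$.

\subsection{Tortoise coordinate}
We define $x^\star$ by $dx^\star=dx/(2\Delta)$, and denote $d/dx^\star$ by a dot. At each horizon $|x^\star|\to\infty$, and $\Delta$ decays exponentially in $|x^\star|$.

\subsection{Even dimensions}\label{sec:even}
For Theorem 2 we also allow $D=2n+2$ with $\lambda=0$. The sphere then has one more coordinate $y_0$. We put $w_0=1/x$ and $W=1$, add $y_0^2w_0$ to $P$, multiply $\Pi$ by $\sqrt x$, and add $x\,dy_0^2$ to \eqref{eq:metric}. The right side of \eqref{eq:h} increases by $\frac12$, and again $\Delta>0$ on $(x_+,\infty)$. Section~\ref{sec:prelim} and Lemma~\ref{lem:flux} apply without change.

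\section{Preliminaries for the Klein--Gordon equation}\label{sec:prelim}

\subsection{The stationary equation}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the product and norm of $L^2(\mathbb S^{D-2})$. Greek indices label the coordinates $y_\alpha$, and $w_\alpha$ means $w_i$ when $y_\alpha$ belongs to the $i$-th plane. Let $L_{\alpha\beta}=y_\alpha\partial_\beta-y_\beta\partial_\alpha$. Define the operator $\mathcal B(x)$ on the sphere by
\begin{equation}\label{eq:B}
\langle\mathcal B(x)S,S\rangle=\int_{\mathbb S^{D-2}}\Big(\Delta_0\sum_{\alpha<\beta}w_\alpha w_\beta|L_{\alpha\beta}S|^2+\lambda\Pi P|\nabla S|^2\Big).
\end{equation}
For $0<x<1/\lambda$, this form is comparable to $\|\nabla S\|^2$.

The volume density of \eqref{eq:metric} is a constant multiple of $\Pi P$. The mass $M$ enters only through $g_{xx}$ and a term of rank one. Inverting the metric gives
\[
\Pi P\,\Box_g=4\partial_x\Delta\partial_x-\frac{2M\Pi^2}{\Delta_0\Delta}\Big(\partial_t+\sum_i\Omega_i(x)\partial_{\varphi_i}\Big)^2-\frac{\Pi P}{(1-\lambda x)W}\partial_t^2-\mathcal B(x).
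\]
From now on, functions are assumed to satisfy $\partial_{\varphi_i}v=im_iv$ for a given $m\in\mathbb Z^n$. By Fourier decomposition this loses no generality. Then $\psi=e^{-i\omega t}v(x,y)$ solves \eqref{eq:KG} if and only if $v$ solves the elliptic equation
\begin{equation}\label{eq:stat}
4(\Delta v')'+\frac{2MK^2}{\Delta_0\Delta}v+\mathcal U(x)v=0,
\end{equation}
where
\begin{equation}\label{eq:KU}
K=\Pi\,\big(\omega-m\cdot\Omega(x)\big),\qquad\mathcal U(x)=-\mathcal B(x)+\Pi P\Big(\frac{\omega^2}{(1-\lambda x)W}-\mu^2\Big).
\end{equation}

\subsection{Modes}
Put $\kappa_+=K(x_+)/\sqrt{x_+}$. If $\lambda>0$, put $\kappa_c=K(x_c)/\sqrt{x_c}$. If $\lambda=0$, put $\kappa_c=\sqrt{\omega^2-\mu^2}$, with $\Im\kappa_c>0$ for $\Im\omega>0$, and extend it continuously to real $\omega$. In this case $\kappa_c$ has the sign of $\omega$ when $\omega$ is real and $\omega^2>\mu^2$.

Let $\mathcal H$ be the Hilbert space with norm
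\[
\|v\|_{\mathcal H}^2=\int_{x_+}^{x_c}\Big(\Delta\|v'\|^2+\langle\mathcal Bv,v\rangle+\Big(\frac\Pi\Delta+\frac\Pi x\Big)\|v\|^2\Big)dx.
\]
Near a horizon this is equivalent to $\int(\|\dot v\|^2+\|v\|^2+\Delta\langle\mathcal Bv,v\rangle)\,dx^\star$. Near infinity it is equivalent to the squared Euclidean $H^1$ norm. Hence smooth compactly supported functions are dense in $\mathcal H$.

\begin{definition}\label{def:mode}
Let $v\neq0$ be a smooth solution of \eqref{eq:stat}. It is a \emph{growing mode} if $\Im\omega>0$ and $v\in\mathcal H$. It is a \emph{real mode} if $\omega\in\mathbb R$, if $\|\dot v+i\kappa_+v\|\in L^2(dx^\star)$ near $x_+$, and if near the other end
\begin{align*}
&\|\dot v-i\kappa_cv\|\in L^2(dx^\star)&&\text{when }\lambda>0,\\
&\|\partial_rv-i\kappa_cv\|\in L^2(r^{D-3}dr)&&\text{when }\lambda=0,\ \omega^2>\mu^2,\\
&\|\partial_rv\|+r^{-1}\|v\|\in L^2(r^{D-2}dr)&&\text{when }\lambda=0,\ \omega^2\leq\mu^2.
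\end{align*}
A real mode of the last kind is a \emph{bound state}. A \emph{mode} is a growing mode or a real mode.
\end{definition}

\begin{remark}
If $\psi$ extends smoothly across the future event horizon, then $e^{i\kappa_+x^\star}v$ is smooth in $x$ up to $x_+$, and the conditions above hold there. The same is true at the cosmological horizon. So Definition~\ref{def:mode} includes the usual outgoing modes.
\end{remark}

\subsection{The quadratic form}
Equation \eqref{eq:stat} corresponds to the bounded form on $\mathcal H$
\begin{equation}\label{eq:q}
\mathfrak q_\omega[v]=\int_{x_+}^{x_c}\Big(4\Delta\|v'\|^2-\frac{2MK^2}{\Delta_0\Delta}\|v\|^2-\langle\mathcal Uv,v\rangle\Big)dx.
\end{equation}

\begin{lemma}\label{lem:q}
Let $v$ be a growing mode with frequency $\omega$. Then $\mathfrak q_\sigma[v]<0$ for all $\sigma\in\mathbb R$, and
\begin{equation}\label{eq:omegabound}
|\omega|\leq\sup_{x_+<x<x_c}|m\cdot\Omega(x)|.
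\end{equation}
\end{lemma}

\begin{proof}
We can write
\[
\mathfrak q_\sigma[v]=A-\int\rho_1\big(\sigma-m\cdot\Omega(x)\big)^2|v|^2-\sigma^2\int\rho_2|v|^2,
\]
where $A\geq0$ and $\rho_1,\rho_2>0$ do not depend on $\sigma$. This real quadratic polynomial in $\sigma$ vanishes at $\omega$ and $\bar\omega$, so it is negative on $\mathbb R$. The product of its roots is
\[
|\omega|^2=\frac{\int\rho_1(m\cdot\Omega(x))^2|v|^2-A}{\int(\rho_1+\rho_2)|v|^2}.\qedhere
\]
\end{proof}

\section{Separation of variables}\label{sec:sep}

In this section $\omega$ is real.

\subsection{The angular part}
Call $a$ \emph{generic} if the $a_i^2$ are distinct and nonzero, and in that case order them increasingly. Let $D$ be odd. Where all $\nu_i\neq0$, the polynomial $\Pi P$ factors as
\[
\Pi P=\prod_{j=1}^{n-1}(x-\xi_j),\qquad\xi_j\in I_j=(-a_{j+1}^2,-a_j^2),
\]
and $(\xi,\varphi)$ are the ellipsoidal coordinates on the sphere. We use the separability theorem of Frolov--Krtou\v s--Kubiz\v n\'ak \cite{FKK} and Sergyeyev--Krtou\v s \cite{SK}, which in our notation reads as follows.

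\begin{proposition}[\cite{FKK,SK}]\label{prop:sep}
For generic $a$, in odd or even dimension, the operators $\mathcal U(x)$ commute with each other. In odd dimension,
\begin{equation}\label{eq:stackel}
\mathcal U(x)=Z(x)-\sum_{j=1}^{n-1}\prod_{k\neq j}\frac{x-\xi_k}{\xi_j-\xi_k}\Big(4\partial_{\xi_j}\Delta_0(\xi_j)\partial_{\xi_j}+Z(\xi_j)\Big),
\end{equation}
where
\[
Z(x)=x^{n-1}\Big(\frac{\omega^2\prod_i\Xi_i}{1-\lambda x}-\mu^2\Big)-\sum_im_i^2\,\Xi_i\,\Pi'(-a_i^2)\,w_i.
\]
\end{proposition}

The coefficients in \eqref{eq:B} and \eqref{eq:KU} are smooth in $a$, so the $\mathcal U(x)$ commute for every $a$. For $0<x<1/\lambda$ they are elliptic and self-adjoint. Hence they have a common orthonormal basis of smooth eigenfunctions,
\[
\mathcal U(x)S=U(x)S.
\]

\subsection{The radial part}
If $v$ solves \eqref{eq:stat}, then $R=\langle v,S\rangle$ solves
\begin{equation}\label{eq:ode}
\ddot R+FR=0,\qquad F=\frac{2MK^2}{\Delta_0}+\Delta U.
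\end{equation}
Define $F_0$ and $G$ by
\begin{equation}\label{eq:G}
F_0=\Delta_0U,\qquad\Delta_0G=K^2-xF_0.
\end{equation}
They do not depend on $M$, and
\begin{equation}\label{eq:F}
F=F_0+2MG,\qquad xF=K^2-\Delta G.
\end{equation}
For $\lambda=0$ we also use the normal form
\begin{equation}\label{eq:liouville}
u=\varrho R,\qquad\varrho=\Big(\frac\Delta r\Big)^{1/2},\qquad\partial_r^2u+Qu=0,\qquad Q=\frac{xF}{\Delta^2}-\frac{\partial_r^2\varrho}{\varrho}.
\end{equation}

\subsection{The flux identity}
The flux $J=\Im(\bar R\dot R)$ is constant. For $\lambda=0$ it equals $\Im(\bar u\,\partial_ru)$.

\begin{lemma}\label{lem:flux}
Let $v$ be a real mode, and choose $S$ so that $R\not\equiv0$. Then $|R|\to A_+>0$ and $\dot R+i\kappa_+R\to0$ at $x_+$, and
\[
J=-\kappa_+A_+^2.
\]
If $v$ is a bound state, then $J=0$. Otherwise $J=\kappa_cA_c^2$ with $A_c>0$, and so
\begin{equation}\label{eq:super}
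\kappa_+\kappa_c\leq0.
\end{equation}
In the latter case $|R|\to A_c$ and $\dot R-i\kappa_cR\to0$ at $x_c$ if $\lambda>0$, while $|u|\to A_c$ and $\partial_ru-i\kappa_cu\to0$ at infinity if $\lambda=0$.
\end{lemma}

\begin{proof}
Near $x_+$, the function $F-\kappa_+^2$ decays exponentially in $|x^\star|$. So \eqref{eq:ode} has a basis asymptotic to $e^{\mp i\kappa_+x^\star}$, or to $1$ and $x^\star$ if $\kappa_+=0$. Definition~\ref{def:mode} selects the first element. The cosmological horizon is treated in the same way.

If $\lambda=0$ and $\omega^2>\mu^2$, then $Q\to\kappa_c^2>0$ and $\partial_rQ$ is integrable. So there is a basis asymptotic to $\exp(\pm i\int\sqrt Q\,dr)$, and Definition~\ref{def:mode} selects the element with $\partial_ru-i\kappa_cu\to0$.

For a bound state, $|J|/r\leq Cr^{D-3}|R||\partial_rR|$ is integrable at infinity. Hence $J=0$.
\end{proof}

\section{The detailed versions of the theorems}\label{sec:main}

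\begin{namedthm}{1}[detailed version]
Let $D=2n+1\geq7$, let $\lambda\geq0$, and let $(a,M,\lambda)$ be subextremal. There exists $N=N(n,a,M,\lambda)$ with the following property. If $\mu\geq0$ and $m\in\mathbb Z^n$ satisfy
\[
|m|+\mu\geq N,
\]
then \eqref{eq:stat} has no mode, in the sense of Definition~\ref{def:mode}, for any $\omega$ with $\Im\omega\geq0$.
\end{namedthm}

\begin{namedthm}{2}[detailed version]
Let $D\geq4$ and $\lambda=0$, and let $(a,M,0)$ be subextremal.
\begin{enumerate}
\item[(i)] If \eqref{eq:P} holds, then there is no bound state for any $\mu\geq0$ and any $m$. Moreover, there is no mode at all when $|m\cdot\Omega|\leq\mu$.
\item[(ii)] If \eqref{eq:P} fails, then for an unbounded set of masses $\mu$ there is a bound state with $\omega^2<\mu^2$ which is smooth up to $x=x_+$.
\item[(iii)] Condition \eqref{eq:P} holds if $D$ is odd, and also if $D$ is even and some $a_i$ vanishes. In every even dimension it fails on a nonempty open set of subextremal parameters.
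\end{enumerate}
\end{namedthm}

\subsection{Logic of the proof of Theorem 1}
The main step is the following statement for real frequencies.

\begin{theorem}\label{thm:real}
Under the assumptions of Theorem 1, there is an $N$ such that the following holds for every black hole on the path \eqref{eq:path}. If $|m|+\mu\geq N$, and if either $\lambda>0$ or $\omega^2>\mu^2$, then there is no real mode with frequency $\omega$.
\end{theorem}

Together with Theorem 2, this excludes all real modes along the path. Section~\ref{sec:cont} then excludes growing modes.

\section{Bound states: proof of Theorem 2}\label{sec:clouds}

In this section $\lambda=0$, so $\Delta_0=\Pi$ and $W=1$.

\begin{proof}[Proof of \textup{(i)}]
By Lagrange's identity,
\[
\sum_{\alpha<\beta}w_\alpha w_\beta|L_{\alpha\beta}S|^2=P\sum_\alpha w_\alpha|\partial_\alpha S|^2-\Big|\sum_\alpha w_\alpha y_\alpha\partial_\alpha S\Big|^2.
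\]
Use polar coordinates in each plane. The derivatives in $\nu_i$ and $y_0$ contribute a nonnegative amount, by Cauchy--Schwarz. The derivatives in $\varphi_i$ contribute $P\sum_iw_im_i^2\nu_i^{-2}|S|^2$, which is at least $(\sum_i|m_i|w_i)^2|S|^2$, again by Cauchy--Schwarz. Hence
\begin{equation}\label{eq:Blower}
\mathcal B(x)\geq\Pi\Big(\sum_i|m_i|w_i\Big)^2.
\end{equation}
At the frequency $\omega=m\cdot\Omega$ we have
\begin{equation}\label{eq:Kthreshold}
K=\Pi\,(x-x_+)\sum_i\Omega_im_iw_i.
\end{equation}
So \eqref{eq:P} and \eqref{eq:Blower} give
\begin{equation}\label{eq:key}
\frac{2MK^2}{\Pi\Delta}+\mathcal U(x)\leq\Pi P\,(\omega^2-\mu^2)\qquad\text{for }\omega=m\cdot\Omega.
\end{equation}

Suppose that there is a bound state. Lemma~\ref{lem:flux} gives $\kappa_+=0$, that is, $\omega=m\cdot\Omega$. Then $F\leq0$ by \eqref{eq:key}, so $|R|^2$ is convex in $x^\star$. It has the finite limit $A_+^2>0$ as $x^\star\to-\infty$, so it is nondecreasing. This contradicts $\int^\infty|R|^2r^{D-4}dr<\infty$.

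Now let $|m\cdot\Omega|\leq\mu$. By \eqref{eq:key}, $\mathfrak q_{m\cdot\Omega}\geq0$ on $\mathcal H$, so Lemma~\ref{lem:q} excludes growing modes. If $\omega$ is real and $\omega^2>\mu^2$, then $\omega(\omega-m\cdot\Omega)>0$. This violates \eqref{eq:super}.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
The construction is variational, as for Kerr in \cite{SR14}. Suppose that \eqref{eq:P} fails for the index $i$. Choose a real $\chi\in C_c^\infty(x_+,\infty)$, $\chi\neq0$, supported where the inequality fails. Let $m_i=k>0$, let the other $m_j$ vanish, and put $\omega=k\Omega_i$. Consider
\[
\mathfrak q^0[v]=\int_{x_+}^\infty\Big(4\Delta\|v'\|^2+\langle\mathcal Bv,v\rangle-\frac{2MK^2}{\Pi\Delta}\|v\|^2\Big)dx.
\]
Let $S_k$ be the normalised spherical harmonic proportional to $(y_{2i-1}+iy_{2i})^k$. Then $\sum_{\alpha<\beta}\|L_{\alpha\beta}S_k\|^2=k(k+D-3)$, and the rotation in the $i$-th plane accounts for $k^2$ of this. So $\langle\mathcal BS_k,S_k\rangle=\Pi w_i^2k^2+O(k)$ on the support of $\chi$. By \eqref{eq:Kthreshold},
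\[
\mathfrak q^0[\chi S_k]=k^2\int\Pi w_i^2\Big(1-\frac{2M\Omega_i^2(x-x_+)^2}{\Delta}\Big)\chi^2\,dx+O(k).
\]
This is negative for all large $k$.

Write $x-x_+=|\mathbf x|^2$ with $\mathbf x\in\mathbb R^2$, and regard $v$ as a function on $\mathbb R^2\times\mathbb S^{D-2}$ that is radial in $\mathbf x$. On such functions, $4\partial_x\Delta\partial_x=\operatorname{div}_{\mathbf x}\frac{\Delta}{x-x_+}\nabla_{\mathbf x}$. So $\mathfrak q^0$ is the form of an elliptic operator with smooth coefficients. With respect to the weight $\Pi P$, its potential is $-2MK^2/(\Pi^2P\Delta)$, which is bounded and tends to zero at infinity.

Let $E<0$ be the infimum of $\mathfrak q^0$ subject to $\int\Pi P|v|^2=1$. By Rellich's theorem the potential term converges along a weakly convergent minimising sequence, so $E$ is attained. The minimiser is smooth and radial in $\mathbf x$, hence smooth in $x$ up to $x_+$, and it is in $H^1$ near infinity. It solves \eqref{eq:stat} with $\mu^2=k^2\Omega_i^2-E$. Since $\Omega_i\neq0$, these masses are unbounded as $k\to\infty$.
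\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Put $x=x_+(1+s)$ and $\theta_i=x_+/(x_++a_i^2)\in(0,1]$. Let $\epsilon=0$ for odd $D$ and $\epsilon=\frac12$ for even $D$. By \eqref{eq:h}, subextremality means $\epsilon+\sum_j\theta_j>1$. We have $2Mx_+=\Pi(x_+)$ and $x_+\Omega_i^2=\theta_i(1-\theta_i)$. Therefore
\begin{equation}\label{eq:factor}
\frac{\Delta-2M\Omega_i^2(x-x_+)^2}{2Mx_+}=(1+\theta_is)\Big[(1+s)^\epsilon\prod_{j\neq i}(1+\theta_js)-1-(1-\theta_i)s\Big].
\end{equation}
For odd $D$, the bracket is at least $(\sum_j\theta_j-1)s\geq0$. It is also nonnegative, for every $i$, if some $\theta_j$ equals $1$.

For even $D$, take $\theta_1\in(\frac12,1)$, which ensures subextremality. Fix $s$ with $\sqrt{1+s}<1+(1-\theta_1)s$. The bracket with $i=1$ is then negative once the remaining $\theta_j$ are small enough.
\end{proof}

\section{The continuity argument: proof of Theorem 1}\label{sec:cont}

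In this section $D=2n+1\geq7$. We fix $m$ and $\mu$, and let $\tau$ be the parameter of the path \eqref{eq:path}.

\subsection{Growing modes persist}
Let $T(\tau,\omega):\mathcal H\to\mathcal H^*$ be the operator defined by \eqref{eq:q}. For $\Im\omega>0$, the nonzero elements of its kernel are the growing modes. If $\lambda>0$, we identify the intervals $(x_+,x_c)$ for different $\tau$ by affine maps. The horizon roots are simple, so $\mathcal H$ is independent of $\tau$ up to equivalence of norms, and $T$ is norm continuous. It is a polynomial in $\omega$.

\begin{lemma}\label{lem:open}
For $\Im\omega>0$, the operator $T(\tau,\omega)$ is Fredholm of index zero. The set $\mathcal T$ of those $\tau\in[0,1]$ that admit a growing mode is open.
\end{lemma}

\begin{proof}
For each of the two ends, the number $-\kappa^2$, with $\kappa=\kappa_+$ or $\kappa_c$, lies outside $(-\infty,0]$. Choose a smooth function $\vartheta(x)$ with $|\vartheta|<\pi/2$ which equals $-\frac12\arg(-\kappa^2)$ near that end. Then $\Re e^{i\vartheta}>0$ everywhere, and $\Re(-e^{i\vartheta}\kappa^2)>0$ near the ends. Testing $Tv$ against $e^{-i\vartheta}v$ gives
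\[
\Re\big(e^{i\vartheta}Tv,v\big)\geq c\|v\|_{\mathcal H}^2-C\|v\|^2_{L^2(\mathcal K)}
\]
for a compact set $\mathcal K\subset(x_+,x_c)\times\mathbb S^{D-2}$. So $e^{i\vartheta}T$ is a compact perturbation of an invertible operator.

By \eqref{eq:omegabound}, $T(\tau,\omega)$ is invertible for large $|\omega|$. By the analytic Fredholm theorem, the frequencies of growing modes are isolated in $\Im\omega>0$. The operator Rouch\'e theorem of Gohberg--Sigal \cite{GS} states that the total multiplicity of such points inside a circle on which $T$ is invertible is unchanged by holomorphic perturbations that are small in norm. Hence $\mathcal T$ is open.
\end{proof}

\subsection{Limits on the real axis}

\begin{lemma}\label{lem:limit}
Let $v_j$ be growing modes for $(\tau_j,\omega_j)$, and let $(\tau_j,\omega_j)\to(\tau,\omega)$ with $\omega$ real. Then there is a real mode for $(\tau,\omega)$.
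\end{lemma}

\begin{proof}
We estimate $v_j$ near each end by its norm on a fixed compact set. All constants are uniform in $j$, and we drop this index.

\emph{The horizons.} Near $x_+$, equation \eqref{eq:stat} reads
\[
\ddot v+\kappa_+^2v=Bv+\Delta Vv,\qquad B=\Delta\mathcal B,
\]
with $V$ a bounded function. For some $\gamma>0$ we have $\dot B\geq\gamma B$ and $\Delta\leq Ce^{\gamma x^\star}$ there. Put
\[
\zeta=\dot v+i\kappa_+v,\qquad b=\langle Bv,v\rangle,\qquad\mathcal Q=\|\zeta\|^2-b.
\]
Since $\dot\zeta=i\kappa_+\zeta+Bv+\Delta Vv$ and $\Im\kappa_+>0$,
\[
\dot{\mathcal Q}=-2\Im\kappa_+\,(\|\zeta\|^2+b)-\langle\dot Bv,v\rangle+2\Re\langle\Delta Vv,\zeta\rangle\leq-\gamma b+C\Delta\|v\|\|\zeta\|.
\]
The weight $p=(e^{\gamma x^\star}+\varepsilon)^{-1}$ satisfies $-\dot p=\gamma e^{\gamma x^\star}p^2\leq\gamma p$. Therefore
\[
\frac{d}{dx^\star}(p\mathcal Q)\leq-\tfrac12|\dot p|\,\|\zeta\|^2+Ce^{\gamma x^\star}\|v\|^2.
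\]
As $v\in\mathcal H$, the function $\mathcal Q$ is integrable and $\|v\|$ is bounded near $x^\star=-\infty$. We integrate over $(-\infty,x_0^\star)$ and let $\varepsilon\to0$. This gives
\[
I:=\int_{-\infty}^{x_0^\star}e^{-\gamma x^\star}\|\zeta\|^2dx^\star\leq Ce^{-\gamma x_0^\star}|\mathcal Q(x_0^\star)|+Ce^{\gamma x_0^\star}\sup_{x^\star\leq x_0^\star}\|v\|^2.
\]
Integrating $\frac d{dx^\star}(e^{i\kappa_+x^\star}v)=e^{i\kappa_+x^\star}\zeta$ backwards from $x_0^\star$ gives
\[
\sup_{x^\star\leq x_0^\star}\|v\|^2\leq2\|v(x_0^\star)\|^2+Ce^{\gamma x_0^\star}I.
\]
Fix $x_0^\star$ sufficiently negative. Then $I$ and $\sup\|v\|^2$ are bounded by a multiple of $|\mathcal Q(x_0^\star)|+\|v(x_0^\star)\|^2$. By interior elliptic regularity, they are bounded by $C\|v\|^2_{L^2(\mathcal K)}$ for a fixed compact set $\mathcal K$. The same argument applies at a cosmological horizon, with $x^\star$ replaced by $-x^\star$.

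\emph{Infinity, when $\lambda=0$.} In the coordinates $X_\alpha=w_\alpha^{-1/2}y_\alpha$ on $\mathbb R^{2n}$, the operator $(\Pi P)^{-1}(4\partial_x\Pi\partial_x-\mathcal B)$ is the Euclidean Laplacian $\nabla^2$. So \eqref{eq:stat} reads
\[
(-\nabla^2-\kappa_c^2)v=\mathcal Ev,\qquad\mathcal E=\frac{2M}{\Pi P}\Big(\frac{K^2}{\Pi\Delta}-4\partial_xx\partial_x\Big).
\]
Since $n\geq3$, the Cartesian coefficients of $\mathcal E$ are $O(|X|^{-4})$.

Write $L^{2,s}=\langle X\rangle^{-s}L^2$ and $H^{2,s}=\langle X\rangle^{-s}H^2$. We use two standard facts about the free resolvent $R_0(\kappa)=(-\nabla^2-\kappa^2)^{-1}$ in dimension at least $5$. First, it extends continuously to $\Im\kappa\geq0$, including $\kappa=0$, as a map $L^{2,3/2}\to H^{2,-3/2}$ \cite{Agmon,Jensen}. Second, for real $\kappa\neq0$, the operator $(\nabla-i\kappa X/|X|)R_0(\kappa)$ maps $L^{2,3/2}$ into $L^{2,-1/2}$ \cite{IS}.

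Let $\chi$ be a cutoff supported in $|X|\geq r_0$ and equal to $1$ near infinity. Then $\chi v\in H^2$ by elliptic regularity, and $\chi v=R_0(\kappa_c)h$, where $h$ is the sum of $\mathcal E(\chi v)$ and compactly supported commutator terms. After enlarging $\mathcal K$,
\[
\|h\|_{L^{2,3/2}}\leq Cr_0^{-1}\|\chi v\|_{H^{2,-3/2}}+C(r_0)\|v\|_{L^2(\mathcal K)}.
\]
For a fixed large $r_0$ we obtain $\|h\|_{L^{2,3/2}}+\|\chi v\|_{H^{2,-3/2}}\leq C\|v\|_{L^2(\mathcal K)}$.

\emph{The limit.} Normalise $\|v_j\|_{L^2(\mathcal K)}=1$. By the estimates above, $v_j$ is bounded in $L^2_{\mathrm{loc}}$. By elliptic regularity, a subsequence converges in $C^\infty_{\mathrm{loc}}$ to a solution $v\neq0$ for $(\tau,\omega)$. The conditions of Definition~\ref{def:mode} at the horizons follow from the bound on $I$ and Fatou's lemma.

If $\lambda=0$, then $\chi v=R_0(\kappa_c)h$ for some $h\in L^{2,3/2}$. For $\omega^2>\mu^2$, the radiation condition follows from the second fact above, because $\partial_rX=X/|X|+O(|X|^{-2})$. For $\omega^2\leq\mu^2$, Hardy's inequality and $|X|h\in L^2$ show that $\nabla(\chi v)$ and $\chi v/|X|$ are in $L^2$. In all cases $v$ is a real mode.
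\end{proof}

\subsection{Proof of Theorem 1}
Take $N$ from Theorem~\ref{thm:real}, and let $|m|+\mu\geq N$. By Theorem~\ref{thm:real} and Theorem 2, there is no real mode anywhere on the path \eqref{eq:path}.

We claim that $\mathcal T$ is closed. Let $\tau_j\in\mathcal T$ converge to $\tau$, with mode frequencies $\omega_j$. By \eqref{eq:omegabound} we may assume that $\omega_j\to\omega$. By Lemma~\ref{lem:limit}, $\omega$ is not real. The operator $T(\tau,\omega)$ is a limit of non-invertible operators, so it is not invertible. It has index zero, and therefore $\tau\in\mathcal T$.

By Lemma~\ref{lem:open}, $\mathcal T$ is also open. By \eqref{eq:omegabound}, $0\notin\mathcal T$. Hence $\mathcal T$ is empty, and the case $\tau=1$ is the theorem.\qed

\section{The zeros of the potential $F$}\label{sec:zeros}

It remains to prove Theorem~\ref{thm:real}. From now on $D=2n+1\geq7$, the frequency $\omega$ is real, and $\omega^2>\mu^2$ if $\lambda=0$. Zeros are counted with multiplicity.

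\subsection{The roots of $F_0$ and $G$}

\begin{definition}\label{def:adm}
Put $A=\max_ia_i^2$. A triple $(F_0,G,K)$ of real polynomials is \emph{admissible} if $\deg K\leq n$, if $\Delta_0G=K^2-xF_0$, and if the following hold.
\begin{enumerate}
\item[(a)] We have
\[
F_0=(\alpha x-\beta)\prod_{k=1}^d(x-z_k),\qquad\alpha\geq0,\quad\beta\geq-A\alpha,\quad z_k\leq z_1\leq0,
\]
with $z_1,\dots,z_{2n-2}\geq-A$. Here $d=2n-2$ if $\lambda=0$, and $d\in\{2n-2,2n-1\}$ if $\lambda>0$.
\item[(b)] We have
\[
G=c\prod_{j=1}^e(x-p_j),\qquad c\geq0,\quad e\in\{n-1,n\},\quad p_j\leq0,
\]
with $p_1,\dots,p_{n-1}\geq-A$.
\item[(c)] If $F_0$ and $G$ are both nonzero, then $z_1\leq p_1$, and $p_j\leq z_j$ for $2\leq j\leq e$.
\end{enumerate}
\end{definition}

Admissibility is preserved by the scaling $(F_0,G,K)\mapsto(\sigma^2F_0,\sigma^2G,\sigma K)$, $\sigma>0$. It is also preserved under limits, with $a$ allowed to vary. To see this, pass to a subsequence along which $d$ and $e$ are constant and the roots converge in $[-\infty,0]$. Only $z_{2n-1}$ and $p_n$ can be unbounded. If such a root $z$ tends to $-\infty$, then the normalised factor $(x-z)/(1-z)$ tends to $1$ and drops out.

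\begin{lemma}\label{lem:adm}
For every joint eigenfunction $S$, the triple defined by \eqref{eq:KU} and \eqref{eq:G} is admissible. The coefficient of $x^n$ in $G$ is $\mu^2$.
\end{lemma}

\begin{proof}
First let $a$ be generic. By \eqref{eq:B} and \eqref{eq:KU}, the operator $\Delta_0\mathcal U(x)$ is a polynomial in $x$, and so is $F_0$. If $\lambda=0$, its leading term is $(\omega^2-\mu^2)x^{2n-1}$. If $\lambda>0$, it has degree at most $2n$. The two terms of \eqref{eq:B} cancel at top order, so the coefficient of $x^{2n}$ is $\lambda\mu^2$. Moreover,
\begin{equation}\label{eq:values}
F_0(-a_i^2)=-\big(m_i\,\Xi_i\,\Pi'(-a_i^2)\big)^2\leq0,\qquad F_0(1/\lambda)=\lambda\,\Pi(1/\lambda)^2\omega^2\geq0,
\end{equation}
the second identity being for $\lambda>0$. By \eqref{eq:values}, $K^2-xF_0$ vanishes at every root of $\Delta_0$. So $G$ is a polynomial of degree at most $n$, and its coefficient of $x^n$ is $\mu^2$. If $F_0\equiv0$, then $\lambda>0$ and $\omega=\mu=0$, $m=0$, and the triple is zero. Assume from now on that $F_0\not\equiv0$.

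\emph{Oscillation.} Evaluate $\mathcal U(x)S=U(x)S$ at $x=\xi_j$. By \eqref{eq:stackel},
\[
\big(2\Delta_0(\xi_j)\partial_{\xi_j}\big)^2S+F_0(\xi_j)S=0.
\]
The variable $\int d\xi_j/(2\Delta_0)$ ranges over all of $\mathbb R$ as $\xi_j$ ranges over $I_j$. If $F_0\leq0$ on $I_j$, then $|S|^2$ is bounded and convex in this variable, hence constant, which forces $F_0S\equiv0$. So there are points $\eta_j\in I_j$ with
\[
F_0(\eta_j)>0,\qquad j=1,\dots,n-1.
\]

\emph{The roots of $F_0$.} By \eqref{eq:values}, $F_0$ has at least two zeros in each of the $n-2$ intervals $(\eta_{j+1},\eta_j)$. It has at least one zero in $[-a_n^2,\eta_{n-1})$. It has at least two zeros to the right of $\eta_1$, the smaller of which is at most $-a_1^2$. For this last count we use $F_0(1/\lambda)\geq0$ if $\lambda>0$, and $\omega^2>\mu^2$ if $\lambda=0$. This makes $2n-1$ zeros. If the degree is $2n$, then $F_0\to+\infty$ as $x\to-\infty$, and there is a second zero to the left of $\eta_{n-1}$.

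So all zeros are accounted for, and the leading coefficient is positive. Let $z_1\leq\beta/\alpha$ be the two zeros to the right of $\eta_1$. For $2\leq j\leq n$, let $z_j$ be the largest zero below $\eta_{j-1}$. List the other zeros in decreasing order. Then (a) holds.

\emph{The roots of $G$.} At $\eta_j$ we have $\Delta_0G=K^2-\eta_jF_0>0$, so $(-1)^jG(\eta_j)>0$. Also $G(0)=K(0)^2/\Pi(0)\geq0$. Hence $G$ has roots $p_1\in(\eta_1,0]$ and $p_j\in(\eta_j,\eta_{j-1})$ for $2\leq j\leq n-1$. If $\mu>0$, it has one more root $p_n<\eta_{n-1}$. This proves (b).

At a negative root $p$ of $G$ we have $pF_0(p)=K(p)^2$, so $F_0(p)\leq0$. For $j\geq2$, it follows that $F_0$ has a zero in $[p_j,\eta_{j-1})$, which gives $p_j\leq z_j$. If $p_1<0$, then $F_0$ has a zero in $(\eta_1,p_1]$, which gives $z_1\leq p_1$. This inequality is trivial if $p_1=0$. So (c) holds.

\emph{General $a$.} Let $\|S\|=1$, and let $\tilde a\to a$ through generic values. Fix $2n+1$ distinct points $x_l\in(0,1/\lambda)$. Then
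\[
\sum_l\big\|(\tilde\Delta_0\tilde{\mathcal U})(x_l)S-F_0(x_l)S\big\|^2\to0.
\]
Expand $S$ in the joint eigenbasis for $\tilde a$. We see that some joint eigenvalue $\tilde F_0$ satisfies $\sum_l|\tilde F_0(x_l)-F_0(x_l)|^2\to0$. So $(F_0,G,K)$ is a limit of admissible triples with the same $\omega$, $m$ and $\mu$.
\end{proof}

\subsection{Counting the zeros}

\begin{lemma}\label{lem:three}
Let $(F_0,G,K)$ be admissible, with $F_0$ and $G$ nonzero, and let $M>0$. Then $F=F_0+2MG$ has at most three positive zeros. If $\alpha=0$, it has at most two.
\end{lemma}

\begin{proof}
Since $G>0$ on $(0,\infty)$, every positive zero of $F$ lies in the interval $\mathcal I=\{x>0:\alpha x<\beta\}$. On $\mathcal I$, the function $\Phi=-F_0/G$ is positive, and $F=G\,(2M-\Phi)$. Put $X=x-z_1>0$ and
\[
Y=\frac{\Phi'}\Phi=\sum_{F_0(z)=0}\frac1{x-z}-\sum_{j=1}^e\frac1{x-p_j}.
\]
For any constant $\delta$,
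\begin{equation}\label{eq:chi}
\frac1X\Big(\frac{X^2}{X+\delta}\Big)'=\frac{X+2\delta}{(X+\delta)^2},\qquad\Big(\frac{X+2\delta}{(X+\delta)^2}\Big)'=-\chi(\delta),\qquad\chi(\delta):=\frac{X+3\delta}{(X+\delta)^3}.
\end{equation}
Therefore
\begin{equation}\label{eq:sign}
\Big(\frac1X(X^2Y)'\Big)'=\sum_{j=1}^e\chi(z_1-p_j)-\sum_{F_0(z)=0}\chi(z_1-z).
\end{equation}

Fix $x\in\mathcal I$. We have $\partial_\delta\chi=-6\delta/(X+\delta)^4$. So $\chi$ increases on $(-X,0]$ and decreases on $[0,\infty)$. It is positive for $\delta\geq0$ and for $\delta<-X$. By Definition~\ref{def:adm}(c), $z_1-p_1\in(-X,0]$, and $z_1-p_j\geq z_1-z_j\geq0$ for $j\geq2$. Hence
\[
\chi(z_1-p_j)\leq\chi(z_1-z_j),\qquad j=1,\dots,e.
\]
Each remaining root $z_k$ has $\chi(z_1-z_k)>0$, and there is at least one such root because $d\geq2n-2>n$. If $\alpha>0$, the root $\beta/\alpha>x$ has $\delta<-X$, so it also gives a positive value of $\chi$. Thus \eqref{eq:sign} is strictly negative on $\mathcal I$. By Rolle's theorem, $Y$ has at most two zeros in $\mathcal I$, and $\Phi-2M$ has at most three.

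If $\alpha=0$, then $\mathcal I=(0,\infty)$. By \eqref{eq:chi}, the decreasing function $X^{-1}(X^2Y)'$ tends to zero at infinity, so it is positive. Then $Y$ has at most one zero, and $\Phi-2M$ has at most two.
\end{proof}

\subsection{Superradiant triples}
Let $K_c=K(x_c)$ if $\lambda>0$, and let $K_c$ be the coefficient of $x^n$ in $K$ if $\lambda=0$. We call a triple \emph{superradiant} if
\[
K(x_+)K_c\leq0.
\]
This condition is closed and invariant under scaling. By \eqref{eq:super}, it holds for the triple of a real mode.

\begin{lemma}\label{lem:barrier}
Let the parameters be subextremal, and let $(F_0,G,K)\neq0$ be admissible and superradiant. Then there is an $x_0\in(x_+,x_c)$ with $F(x_0)<0$. The polynomial $F$ has exactly one zero $x_1$ in $[x_+,x_0)$, and this zero is simple. Moreover, one of the following holds.
\begin{enumerate}
\item[(A)] $\lambda>0$, and $F$ has exactly one zero $x_2$ in $(x_0,x_c]$, which is simple.
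\item[(B)] $\lambda=0$, $\alpha>0$, and $F$ has exactly one zero $x_2$ in $(x_0,\infty)$, which is simple.
\item[(C)] $\lambda=0$, $F<0$ on $[x_0,\infty)$, and the leading term of $F$ is $-\beta x^{2n-2}$ with $\beta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Superradiance leaves two possibilities. In the first, $K$ vanishes at a finite point of $[x_+,x_c]$. In the second, $\lambda=0$ and $\deg K<n$. In the second case, comparing the coefficients of $x^{2n}$ in $\Delta_0G+xF_0=K^2$ gives $\alpha=0$ and $\deg G<n$.

Suppose that $G\equiv0$. Then $xF_0=K^2$ and $F_0\not\equiv0$. In the first case $F_0$ would have a multiple positive zero, contrary to (a). In the second case $F_0$ would be negative on $(0,\infty)$, which is impossible. Suppose instead that $F_0\equiv0$. Then $K^2=\Delta_0G$ and $G\not\equiv0$. The right side has no zero in $[x_+,x_c]$, and in the second case it has odd degree $2n-1$. Both cases are again impossible. So Lemma~\ref{lem:three} applies.

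We now use $xF=K^2-\Delta G$. At a horizon, $F\geq0$. If $F$ vanishes there, then so does $K$, and $xF'=-\Delta'G$ at that point. The zero is then simple, and $F<0$ at the nearby points of $(x_+,x_c)$. At a zero of $K$ in $(x_+,x_c)$ we have $F<0$. If $\lambda=0$ and $\alpha=0$, then $F$ has leading term $-\beta x^{2n-2}$, because $\deg G\leq n<2n-2$. So in every case there is a point $x_0$ with $F(x_0)<0$.

The same observations show that the number of zeros in $[x_+,x_0)$ is odd. If $\lambda>0$, the number in $(x_0,x_c]$ is odd too. If $\lambda=0$ and $\alpha>0$, then $F\to+\infty$, and the number in $(x_0,\infty)$ is odd. In these cases the total is at most three, so both numbers equal one. If $\lambda=\alpha=0$, the number of zeros in $(x_0,\infty)$ is even and the total is at most two. This gives (C).
\end{proof}

\section{Fixed frequency analysis: proof of Theorem \ref{thm:real}}\label{sec:ode}

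\subsection{The large parameter}
Let $L^2$ be the sum of the absolute values of the coefficients of $F_0$ and $G$. Uniformly along the path \eqref{eq:path},
\begin{equation}\label{eq:L}
|\omega|+|m|+\mu+|\kappa_+|+|\kappa_c|\leq CL.
\end{equation}
Indeed, $\mu^2\leq L^2$ by Lemma~\ref{lem:adm}. By \eqref{eq:G}, the coefficients of $K$ are $O(L)$. This bounds $\omega$, which is $K(1/\lambda)/\Pi(1/\lambda)$ if $\lambda>0$ and the coefficient of $x^n$ in $K$ if $\lambda=0$. It also bounds $\kappa_+$ and $\kappa_c$. Finally, $U(x_+)\leq-c|m|^2+C\omega^2$ by \eqref{eq:B}, and this bounds $m$.

Suppose that Theorem~\ref{thm:real} is false. Then there are real modes with parameters $\tau_j\to\tau$, and nonzero radial components $R_j$, such that $L_j\to\infty$. Pass to a subsequence along which the triples
\[
(L_j^{-2}F_{0,j},\ L_j^{-2}G_j,\ L_j^{-1}K_j)
\]
converge. The limit is nonzero, admissible and superradiant. So the polynomials $f_j=L_j^{-2}F_j$ converge to a polynomial $f$ to which Lemma~\ref{lem:barrier} applies. Let $x_0,x_1,x_2$ be the corresponding points for $f$.

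Below, $j$ is large, and the constants $c,C>0$ do not depend on $j$. We drop the index from $R$, $F$, $J$ and $L$.

\subsection{The estimate from the event horizon}
We have $f>0$ on $[x_+,x_1)$ and $f'(x_1)<0$. So there are $\gamma,\delta>0$ with $x_1+\delta<x_0$ such that $f'-\gamma f<0$ on $[x_+,x_1+\delta]$. The same inequality holds for $f_j$, and $f_j(x_+)\geq0$. Hence $F$ has a zero $x_{1,j}\in[x_+,x_1+\delta]$, and $F<0$ on $(x_{1,j},x_0]$. In cases (A) and (B), the same reasoning gives a zero $x_{2,j}\to x_2$ with $F<0$ on $[x_0,x_{2,j})$.

Suppose that $J=0$. By Lemma~\ref{lem:flux}, $\lambda>0$ and $\kappa_+=\kappa_c=0$. Then $x_{1,j}$ and $x_{2,j}$ are the two horizons, and $F<0$ between them. So $|R|^2$ is a bounded, nonconstant convex function of $x^\star\in\mathbb R$, which is impossible. Thus $J\neq0$, and the turning points lie in $(x_+,x_c)$.

On $(x_+,x_{1,j}]$, equation \eqref{eq:ode} gives
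\begin{equation}\label{eq:current}
\Big(e^{-\gamma x}\big(|\dot R|^2+F|R|^2\big)\Big)'=e^{-\gamma x}\Big(-\gamma|\dot R|^2+(F'-\gamma F)|R|^2\Big)\leq0.
\end{equation}
By Lemma~\ref{lem:flux}, $|\dot R|^2+F|R|^2$ tends to $2\kappa_+^2A_+^2=2|\kappa_+||J|$ at $x_+$. With \eqref{eq:L}, we obtain
\begin{equation}\label{eq:left}
|\dot R(x_{1,j})|^2\leq CL|J|.
\end{equation}

\subsection{The estimate from the outer end}
Let $\phi$ be the real solution of \eqref{eq:ode} with $\phi=1$ and $\dot\phi=0$ at $x_{1,j}$. As long as $F\leq0$, we have $\phi\geq1$ and $\dot\phi\geq\int|F|\,dx^\star$. Since $F\leq-cL^2$ on a fixed neighbourhood of $x_0$,
\begin{equation}\label{eq:phi}
\dot\phi(x)\geq cL^2\qquad\text{if }x\geq x_0\text{ and }F\leq0\text{ on }[x_0,x].
\end{equation}
We now construct a linear functional $\ell$ on the solutions of \eqref{eq:ode}, real on real solutions, such that
\begin{equation}\label{eq:right}
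|\ell(R)|^2\leq CL|J|,\qquad\ell(\phi)\geq cL^2.
\end{equation}

\emph{Case (A).} Put $\ell(R)=\dot R(x_{2,j})$. The first inequality follows from \eqref{eq:current} with the weight $e^{\gamma x}$, integrated from the cosmological horizon. The second is \eqref{eq:phi}.

In the other two cases $\lambda=0$, and we use \eqref{eq:liouville}. As functions of $1/x$, the quotients $xf_j/\Delta^2$ are holomorphic near $0$ and converge uniformly there. The term $\varrho^{-1}\partial_r^2\varrho$ is holomorphic in $1/x$ and uniformly bounded near $0$, and it vanishes at $0$. Put $\mathfrak e=|\partial_ru|^2+Q|u|^2$. Then
\begin{equation}\label{eq:e}
\partial_r\mathfrak e=\partial_rQ\,|u|^2,\qquad\lim_{r\to\infty}\mathfrak e=2|\kappa_c||J|\leq CL|J|.
\end{equation}

\emph{Case (B).} Here $xf/\Delta^2\to\alpha>0$ at infinity. So there is a fixed $r_0>\sqrt{x_2}$ such that $Q\geq cL^2$ and $|\partial_rQ|\leq CL^2r^{-3}$ for $r\geq r_0$. By \eqref{eq:e} and Gr\"onwall's inequality, $\mathfrak e(r_0)\leq CL|J|$. Hence $|\dot R|^2+F|R|^2\leq CL|J|$ at $x=r_0^2$. We put $\ell(R)=\dot R(x_{2,j})$ and argue as in case (A) on the interval $[x_{2,j},r_0^2]$.

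\emph{Case (C).} Here $xf/\Delta^2=-\beta/x+O(x^{-2})$. So there is a fixed $r_0>\sqrt{x_0}$ such that $Q(r_0)<0$, and such that $Q$ and $\varrho$ are increasing on $[r_0,\infty)$. Since $Q\to\omega^2-\mu^2>0$, the function $Q$ has a zero $r_j>r_0$. Put $\ell(R)=\partial_r(\varrho R)(r_j)$. By \eqref{eq:e}, $\mathfrak e$ is nondecreasing on $[r_0,\infty)$, so
\[
|\ell(R)|^2=\mathfrak e(r_j)\leq CL|J|.
\]
We have $F<0$ on $[x_0,r_0^2]$, so \eqref{eq:phi} gives $\partial_r(\varrho\phi)(r_0)\geq cL^2$. On $[r_0,r_j]$ we have $Q\leq0$, so $\varrho\phi$ stays positive and convex in $r$. Hence $\ell(\phi)\geq cL^2$.

This proves \eqref{eq:right} in all three cases.

\subsection{Conclusion}
Let $\tilde\phi$ be the real solution of \eqref{eq:ode} with $\tilde\phi=0$ and $\dot{\tilde\phi}=1$ at $x_{1,j}$. Then
\[
\ell(R)=R(x_{1,j})\,\ell(\phi)+\dot R(x_{1,j})\,\ell(\tilde\phi).
\]
Since $\ell(\phi)$ and $\ell(\tilde\phi)$ are real,
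\[
\Im\Big(\dot R(x_{1,j})\,\overline{\ell(R)}\Big)=\ell(\phi)\,J.
\]
By \eqref{eq:left} and \eqref{eq:right}, this gives $cL^2|J|\leq CL|J|$. As $J\neq0$, the sequence $L_j$ is bounded, which is a contradiction. This proves Theorem~\ref{thm:real} and completes the proof of Theorem 1.\qed

\end{document}
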